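\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Pick inverses and real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The comb representation of the Laguerre-P\'olya class, which explains why the inverses of the gamma function extend to Pick functions, is carried over to every genus and to infinite order. The limits of real entire functions of finite order with real zeros and real critical points are described by chains of combs, and every up-down sequence is the sequence of critical values of essentially one such limit. Next, an increasing analytic function is shown to have a univalent Pick inverse exactly when it is locally a limit of rational functions with real critical points. As an application, MacLane's theorem on conformal type is shown to fail for functions with poles.
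\end{abstract}

\section{Introduction}
Uchiyama \cite{u} proved that the inverse of $\Gamma$ on its unbounded interval of increase extends to a Pick function. By L\"owner's theorem this means that the inverse is operator monotone. Pedersen \cite{p} treated all the other real branches, and found the reason: $1/\Gamma$ lies in the Laguerre-P\'olya class $LP$, so its logarithm maps the upper half plane conformally onto a comb. He also obtained one Pick inverse, on a half line, for a class of entire functions of genus 2 containing the $G$-function of Barnes. These functions are outside $LP$, and a separate argument was needed.

The comb representation belongs to a theory of MacLane \cite{m} and Vinberg \cite{v}, presented in \cite{e1,ey}. A function in $LP$ is determined by its critical values, and these can be any sequence of alternating sign. If the values are merely required to go up and down, MacLane's theorem still gives an entire function with derivative in $LP$, but it has non-real zeros in general. This leaves two questions. What replaces the comb in higher genus? And which class plays the part of $LP$ for the property of having a Pick inverse?

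Theorem \ref{thm:comb} answers the first question. Consider the real entire functions of finite order whose zeros and critical points are all real, a class studied by Hellerstein and Williamson \cite{hw}. We show that their non-constant limits are the real entire functions with real zeros for which $f'/f$ is the product of a function in $LP$ and a Pick function. Their logarithms map the upper half plane onto chains of combs, and all their inverses extend to half planes. \emph{Every} up-down sequence is the sequence of critical values of one of them, which is unique up to an affine change of variable. One comb gives the class $LP$, and $p+1$ combs give order between $2p$ and $2p+2$.

Theorem \ref{thm:rational} answers the second question, by describing the limits of real rational functions with only real critical points. These rational functions are the subject of Eremenko and Gabrielov's work \cite{eg} on the Shapiro conjecture. In particular, a real branch of the inverse of a meromorphic function extends to a Pick function \emph{if and only if} the function is such a limit near the interval of increase in question, see Corollary \ref{cor:loewner}. The closest earlier result is due to Eremenko \cite{e2}. It gives such an approximation for real meromorphic functions in $\C$ whose singular values lie in $\{0,1,\infty\}$ and which take these three values only on $\R$. For approximation on a real interval alone the situation is different, see \cite{db}.

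The main step for the second question is a quasiconformal construction in the spirit of \cite{b,bl}, in which no critical point may be created. It also gives a real meromorphic function in the unit disc with only real critical points and no asymptotic values (Theorem \ref{thm:hyp}). So the parabolicity theorems of \cite{m} and \cite{e2} do not extend to all symmetric surfaces with critical points on the axis. The hyperbolic surface of Geyer and Merenkov \cite{gm} has real critical values, but its critical points form a square grid.

We write $\C_\pm$ for the upper and lower half planes, $\D$ for the unit disc, and $\Rh=\R\cup\{\infty\}$. Multiple poles count as critical points, and meromorphic functions converge in the spherical metric. A Pick function is a holomorphic function $\psi$ in $\C_+$ with $\Im\psi\geq0$. It has the form
\begin{equation}\label{eq:pick}
\psi(z)=b+\int_{\Rh}\frac{1+tz}{t-z}\,d\nu(t)
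\end{equation}
with $b\in\R$ and a finite measure $\nu\geq 0$, and for $z=x+iy$ it satisfies
\begin{equation}\label{eq:bounds}
|\psi'(z)|\leq |\psi(z)|/y,\qquad |\psi(z)|\leq C(1+|z|^2)/y.
\end{equation}
The class $LP$ consists of the non-zero locally uniform limits of real polynomials with only real zeros. For $\phi\in LP$ the function $-\phi'/\phi$ is a Pick function, and so $|\phi(x+iy)|$ is non-decreasing in $y>0$.

We use the following classical facts.
\begin{enumerate}
\item[(A)] If $\chi_n$ is univalent in $|z|<r_n$, where $r_n\to\infty$, and $\chi_n(0)=0$, $\chi_n'(0)=1$, then $\chi_n$ and $\chi_n^{-1}$ tend to the identity locally uniformly.
\item[(B)] An open simply connected surface over the sphere whose only singularities are finitely many logarithmic ones is parabolic, that is, conformally equivalent to $\C$ (Nevanlinna). A meromorphic function with $k\geq2$ direct singularities has order at least $k/2$ (Denjoy-Carleman-Ahlfors). See \cite[Theorems 4.2 and 3.3]{e1}.
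\item[(C)] Let $\Phi_n$ and $\Psi$ be $K$-quasiconformal maps of $\C$ which agree at two fixed points. If the Beltrami coefficients of $\Phi_n$ tend to that of $\Psi$ locally in measure, then $\Phi_n\to\Psi$ locally uniformly. See \cite{lv}.
\end{enumerate}

\section{Sheets, ends and polygons}
By a \emph{real domain} we mean a simply connected domain $D\subseteq\C$ symmetric in $\R$. We put $D_+=D\cap\C_+$. Let $\cP(D)$ be the class of non-constant real meromorphic functions $f$ in $D$ which have only real critical points and map each component of $f^{-1}(\C_\pm)$ conformally onto $\C_\pm$. The components lying in $D_+$ are the \emph{sheets} of $f$. If $g$ is the inverse of $f$ on a sheet, then $g(w)$ or $g(-w)$ is a univalent Pick function.

The components of $D_+\cap f^{-1}(\Rh)$ are the \emph{chords} of $f$. They are disjoint analytic curves, locally finite in $D$. Each borders two sheets and is mapped injectively by $f$. A closed chord would form a sphere together with its two sheets, which is impossible. Hence each chord is a crosscut of $D_+$, and the graph with the sheets as vertices and the chords as edges is a tree. This is the net of \cite{v,eg} in dual form.

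We construct functions by building surfaces with a projection to the sphere. Suppose a boundary arc of such a surface projects bijectively onto a circular arc $A$ with distinct end points. Take a M\"obius map $M$ with $M((0,\infty))=A$ such that the surface lies on the side $M(\C_-)$. To attach a \emph{logarithmic end} along the arc is to glue on the half plane $\Im\zeta\geq0$ with projection $M(e^\zeta)$. The coordinate $\zeta$ is unique up to a real translation. If $A\subset\Rh$, the end is an infinite row of half planes $\C_\pm$.

A \emph{polygon} consists of finitely many copies of $\C_\pm$, glued in the pattern of a tree. Each gluing joins a copy of $\C_+$ to a copy of $\C_-$ along an open arc of $\Rh$ with distinct end points, and the arcs on each copy are disjoint. With its boundary, a polygon is a closed disc. Let $\cR$ be the class of non-constant real rational functions with all critical points in $\Rh$. By uniformization and reflection, every polygon is conformally $\C_+$ with a projection $R\in\cR$. We denote it by $(\C_+,R)$.

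\section{Chains of combs}
An \emph{up-down sequence} is a non-constant sequence $c=(c_j)$, indexed by an interval of $\mathbb Z$, such that $c_j\leq c_{j\pm1}$ for even $j$. Its first and last terms, if they exist, are $\pm\infty$, and all other terms are real. Sequences differing by an even shift of the index are identified.

The \emph{critical sequence} of a non-constant real entire function $f$ lists the values of $f$ at the real zeros of $f'$, from left to right and with multiplicity. If these zeros are bounded above, we append $\lim_{x\to\infty}f(x)$, once if it is infinite and infinitely often if it is finite. We do the same on the left. Suitably indexed, this is an up-down sequence.

Given an up-down sequence $c$, we build a surface $Y(c)$. For each pair of indices $j,j+1$ let $F_j$ be a copy of $\C_+$ if $j$ is even and of $\C_-$ if $j$ is odd. For finite $c_j$ put
$$
B_j=(-\infty,c_j)\quad (j\text{ even}),\qquad B_j=(c_j,\infty)\quad (j\text{ odd}).
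$$
Call $j$ \emph{exceptional} if $0\in B_j$. At a simple critical point this means a positive minimum or a negative maximum. Let $A_j$ be the component of $B_j\setminus\{0\}$ which ends at $c_j$, and glue $F_{j-1}$ to $F_j$ along $A_j$. If $j$ is exceptional, attach a logarithmic end to each of $F_{j-1}$ and $F_j$ along the other component of $B_j\setminus\{0\}$.

The segment between $c_j$ and $c_{j+1}$ on $\partial F_j$ remains free. We join these segments in order, and delete infinite end points as well as points belonging to infinitely many $F_j$. The result is a border of $Y(c)$ homeomorphic to $\R$. The double $X(c)$ of $Y(c)$ across this border is an open simply connected surface with a holomorphic projection. All zeros and critical points of the projection lie on the border.

Now cut $Y(c)$ along $A_j$ for each exceptional $j$. Let $j<k$ be consecutive exceptional indices; necessarily $k\geq j+2$. The piece between the two cuts consists of $F_j,\dots,F_{k-1}$ and two logarithmic ends. Take the logarithm of the projection, with imaginary part in $(-l\pi,(1-l)\pi)$ on $F_l$. It maps the piece conformally onto the comb
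\begin{equation}\label{eq:comb}
\C\setminus\bigcup_{j<l<k}\{x+i(1-l)\pi\mid x\leq\log|c_l|\}.
\end{equation}
The cut $A_j$ becomes the ray $x<\log|c_j|$ on the upper side of the top slit, and $A_k$ becomes the ray $x<\log|c_k|$ on the lower side of the bottom slit. A first or last piece is a comb in the same way. On the side without a cut, its slits either continue indefinitely or end with a full line bounding the comb. Thus $Y(c)$ is a \emph{chain of combs}, with $p+1$ combs if there are $p$ exceptional indices.

\begin{prop}\label{prop:parabolic}
The surface $X(c)$ is parabolic for every up-down sequence $c$.
\end{prop}
{\it Proof.} We use a length-area argument of the kind found in the classical type criteria of Ahlfors and Kobayashi \cite{n}. Number the cuts consecutively as $E_m$. In a comb adjacent to $E_m$, let $\alpha_m$ be the finite end point of the ray $E_m$. Distances are measured along paths in the comb, the two sides of a slit being distinct.

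In each comb let $\delta(w)$ be the distance from $w$ to the nearest of its (one or two) points $\alpha_m$. In a comb between $E_m$ and $E_{m+1}$ let $d_m$, $d_{m+1}$ be the distances to these rays, and put
$$
V=m+\frac{d_m}{d_m+d_{m+1}}.
$$
In a comb with the single cut $E_m$ put $V=m$. If there are no cuts at all, put $\delta=1+|w|$ and $V=0$.

A path from $w\in E_m$ to the other cut of the same comb must pass around the tip of the slit carrying $E_m$. Its length is therefore at least $|w-\alpha_m|$. This has two consequences. First, $\delta(w)=|w-\alpha_m|$ on $E_m$, so $\delta$ is continuous across the cuts. Second, $\delta\leq2(d_m+d_{m+1})$, so $|\nabla V|\leq2/\delta$.

Put $\sigma=\max\{|\log\delta|,|V|\}$, and extend it to $X(c)$ by symmetry. The set $\{\sigma\leq r\}$ meets $O(r)$ combs, each in a bounded set which stays away from the points $\alpha_m$. A deleted border point is either at infinity in each comb it touches, or is one of its points $\alpha_m$. Hence $\{\sigma\leq r\}$ is compact.

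In one comb the area of $\{\delta\leq t\}$ is at most $2\pi t^2$. So the integral of $\delta^{-2}$ over $\{e^{-r}\leq\delta\leq e^r\}$ is $O(r)$, uniformly in the comb. Summing, we get
$$
\int_{\{\sigma\leq r\}}|\nabla\sigma|^2\leq Cr^2,\qquad r\geq1.
$$
Truncate $2-\log\sigma/\log N$ to the range $[0,1]$. This function has compact support and equals $1$ on $\{\sigma\leq N\}$. Splitting $[N,N^2]$ dyadically shows that its Dirichlet integral is $O(1/\log N)$. Such functions do not exist on $\D$.\hfill$\Box$

\medskip
We identify $X(c)$ with $\C$ in such a way that $Y(c)=\C_+$, and call the projection $f_c$. It is defined up to a substitution $az+b$ with $a>0$, $b\in\R$. By construction $f_c$ is an entire function in $\cP(\C)$ with only real zeros. Its critical sequence is $c$, since $m+1$ sheets meet at a border point where $m$ terms of $c$ coincide.

\begin{prop}\label{prop:order}
If $c$ has $p\leq\infty$ exceptional indices, then the order of $f_c$ lies between $2p$ and $2p+2$.
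\end{prop}
{\it Proof.} Across an exceptional cut $A_j$, the two adjacent combs contain a full half plane $\Re w<\log|c_j|$. This is a logarithmic singularity over $0$. With the mirror images we obtain $2p$ of them. By Lindel\"of's theorem there is a singularity over $\infty$ between any two neighbours. All these are direct, and (B) gives the lower bound.

Let $p<\infty$ and $f=f_c$, with $f(0)\neq0$. The function $\log f$ takes each value at most $p+1$ times in $\C_+$. Extend $u=\log|\log f|$ to $\C$ by symmetry, and choose $\varepsilon>0$ and $u_0$ with $u\leq u_0$ on $|z|\leq\varepsilon$. Let $M$ be the maximum of $|f|$ on a large circle $|z|=r$. There is a curve from this circle to $\infty$ on which $|f|\geq M$, and hence $u\geq u_1:=\log\log M$.

The truncation of $u$ to $[u_0,u_1]$ has Dirichlet integral at most $4\pi(p+1)(u_1-u_0)$. By Gr\"otzsch's estimate for the ring between the disc and the curve, the same integral is at least $2\pi(u_1-u_0)^2/\log(4r/\varepsilon)$. Thus $u_1-u_0\leq(2p+2)\log(4r/\varepsilon)$.\hfill$\Box$

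\section{Entire functions of arbitrary genus}
\begin{thm}\label{thm:comb}
For a non-constant entire function $f$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is a locally uniform limit of real entire functions of finite order with only real zeros and only real critical points.
\item[(b)] $f$ is real, has only real zeros, and $f'/f=\phi\psi$ in $\C_+$, where $\phi\in LP$ and $\psi$ is a Pick function.
\item[(c)] $f=f_c$ for some up-down sequence $c$.
\end{enumerate}
These functions belong to $\cP(\C)$. Every up-down sequence is the critical sequence of one of them, and this function is unique up to a substitution $az+b$ with $a>0$, $b\in\R$. It has finite order if and only if the sequence has finitely many exceptional indices.
\end{thm}

The main implication is from (b) to (c). In the next two lemmas we assume (b) and write $L=f'/f$. Note that $L$ has no zeros in $\C_+$. The $L$-length of a curve is the integral of $|L||dz|$ along it.

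\begin{lemma}\label{lemma:axis}
Let $\gamma$ be a curve in $\C_+$ of finite $L$-length which tends to $\infty$, and let $a\in\C\setminus\{0\}$ be the limit of $f$ along $\gamma$. Then there are curves $\beta_n$ in $\C_+\cup\R$, joining $\gamma$ to $\R$, which tend to $\infty$ and on which $f\to a$ uniformly. In particular $a$ is real.
\end{lemma}
{\it Proof.} By \eqref{eq:bounds}, $y|L(x+iy)|$ is non-decreasing in $y$, and $|L'/L|\leq C|z|^2/y$ for $|z|\geq1$. We also have
\begin{equation}\label{eq:box}
\int_x^{x+s}\!\!\int_0^s|\psi(\xi+it)|\,dt\,d\xi\leq Cs^2|\psi(x+is)|.
\end{equation}
Indeed, it suffices to take $x=0$, $s=1$. Then $\psi(i)=b+i\nu(\Rh)$ in \eqref{eq:pick}, and the modulus of the kernel has uniformly bounded integral over the unit square.

Let $z=x+iy\in\C_+$ with $|z|\geq2$, and put $s=y/|z|^2$. By \eqref{eq:box} and \eqref{eq:bounds} there is $\xi\in[x,x+s]$ with
$$
\int_0^s|\psi(\xi+it)|\,dt\leq Cs|\psi(\xi+is)|.
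$$
Move horizontally from $z$ to $\xi+iy$, and then vertically to $\xi$. On the horizontal part $|L|\leq C|L(z)|$. On the vertical part it follows that $t|L(\xi+it)|\leq Cy|L(z)|$. So the portion $s\leq t\leq y$ has $L$-length at most $Cy|L(z)|\log|z|$. As $|\phi|$ is monotone, the portion $t\leq s$ has $L$-length at most $Cs|L(\xi+is)|\leq Cy|L(z)|$. Altogether $z$ is joined to $\R$ by a curve of $L$-length at most $C|L(z)||z|\log|z|$.

The integral of $|dz|/(|z|\log|z|)$ along $\gamma$ diverges. Hence this bound tends to $0$ along some sequence $z_n\to\infty$ on $\gamma$. Let $\beta_n$ be the corresponding curves. The oscillation of $\log f$ on $\beta_n$ tends to $0$. For large $n$, $\beta_n$ cannot cross a given closed annulus free of zeros of $L$, so $\beta_n\to\infty$.\hfill$\Box$

\medskip
Continue a local inverse of $f$ along a segment in $\C_\pm$. The lifted curve has finite $L$-length, and by the lemma it cannot tend to $\infty$. It therefore converges to a non-real point, which is not critical. The monodromy theorem now gives $f\in\cP(\C)$.

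Let $g:\C_\pm\to F$ be the inverse of $f$ on a sheet $F$. For real $w$, the curve $g(w\pm it)$ has a finite or infinite limit as $t\downarrow0$. We call $w$ a \emph{tied} value of $F$ if the limit is a point of $\R$, or if the limit is $\infty$ and $w\neq0$. If $w\neq0$ is not tied, the limit lies on a chord and $g$ is analytic at $w$. Hence the chords bordering $F$ correspond to the components of the set of non-zero real values which are not tied. If such a chord ends at $x\in\R$, then $g$ has the limit $x$ at $f(x)$, so $f(x)$ is tied.

\begin{lemma}\label{lemma:tied}
If $w_1<w_2$ are tied values of $F$, then $g$ extends analytically across $(w_1,w_2)$, with real values there.
\end{lemma}
{\it Proof.} Let $\Delta\subset\C_\pm$ be an open rectangle with base $(w_1,w_2)$, and let $\gamma$ be the image under $g$ of its three other sides. The curve $\gamma$ divides $\C_+$ into two components. Replace each end of $\gamma$ which tends to $\infty$ by a curve $\beta_n$ from Lemma \ref{lemma:axis}, and add the mirror image. This gives closed curves on which $|f|\leq M$, with $M$ independent of $n$. Given a point in each component, their winding numbers differ by one for large $n$. By the maximum principle $|f|\leq M$ at one of the two points. So $f$ is bounded on one of the components, say $W$.

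The other sheets and the set $g(\C_\pm\setminus\overline\Delta)$ are connected and do not meet $\gamma$, and $f$ is unbounded on each of them. They are therefore disjoint from $W$, and $W=g(\Delta)$. It follows that $g(w)$ approaches $\Rh$ as $w$ approaches the base. By reflection $g$ extends meromorphically across the base. At a pole of $g$, the identity $f(g(w))=w$ would make $f$ bounded near $\infty$.\hfill$\Box$

\medskip
{\it Proof of Theorem \ref{thm:comb}.} (b)$\Rightarrow$(c). Let $c$ be the critical sequence of $f$. We show that the sheets of $f$ are glued as in $Y(c)$.

We begin with an observation. A chord with both ends at $\infty$ cuts off a region of $\C_+$ whose closure does not meet $\R$. By Lemma \ref{lemma:tied}, each sheet in this region has at most one tied value. Suppose moreover that the chord lies over $(0,\infty)$ or $(-\infty,0)$. Then these sheets have no tied values, since the curves $\beta_n$ would have to cross the chord far out, where $f$ is close to $0$ or $\infty$. Each of the sheets then has exactly two chords, and the region is a logarithmic end.

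There is one sheet along each component of $\{x\in\R\mid f'(x)\neq0\}$, and there are $m-1$ further sheets at a zero of $f'$ of multiplicity $m$. Label them $F_j$ from left to right, in accordance with $c$. We claim that all tied values of $F_j$ lie in the closed segment between $c_j$ and $c_{j+1}$. For a sheet along an interval, Lemma \ref{lemma:tied} would otherwise continue $g$ as a real analytic function past an end of the segment. But the ends of the interval are critical or infinite. For the other sheets, $c_j=c_{j+1}$ is tied and the nearby values on both sides are not, so the lemma again excludes other tied values. Conversely, all non-zero real values in the segment are tied. Thus $F_{j-1}$ and $F_j$ meet along a chord over $A_j$.

Suppose that $F_{k-1}$ is the last of these sheets and that $f(x)\to a\in\R$ as $x\to\infty$. Its chord over $A_k$ has both ends at $\infty$. If $a=0$, the region beyond is a logarithmic end, whose sheets are the required $F_k,F_{k+1},\dots$. If $a\neq0$, then $a$ is tied for the next sheet $F_k$, being an end point of $A_k$. By the observation it is the only tied value. So $F_k$ has a chord over $A_{k+1}$, and we find $F_{k+1},F_{k+2},\dots$ inductively. The left end is treated in the same way.

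The remaining chords of the sheets $F_j$ lie over the half lines $B_j\setminus\overline{A_j}$, with $j$ exceptional. They border $F_{j-1}$ and $F_j$, for which $0$ is not tied. So both their ends are at $\infty$, and they cut off logarithmic ends. All chords of the sheets found so far are now accounted for. Since the sheets form a tree, those found are distinct and there are no others. We obtain a conformal map of $\C_+$ onto $Y(c)$ which respects the projections and takes $\R$ onto the border. Hence $f=f_c$.

(c)$\Rightarrow$(a). Let $c^{(n)}$ consist of the terms $c_j$ with $|j|\leq n$, completed by infinite terms where the sequence was cut. By Proposition \ref{prop:order}, $f_{c^{(n)}}$ has finite order. Each compact subset of $X(c)$ is also part of $X(c^{(n)})$ for large $n$. So $f_c=f_{c^{(n)}}\circ\chi_n$, with $\chi_n$ real and univalent in discs exhausting $\C$. After an affine normalization, (A) gives $f_{c^{(n)}}\to f_c$.

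(a)$\Rightarrow$(b). Let $f_n\to f$ be as in (a). By Hurwitz's theorem $ff'$ has only real zeros. We use the factorization of Levin and Ostrovskii \cite{lo}, see also \cite{be}. There is a real meromorphic Pick function $\psi_n$ with simple poles at the zeros of $f_n$, a simple zero at one critical point of $f_n$ between each two consecutive poles, and no other zeros or poles. (It is constant if $f_n$ has no zeros.) Then $\phi_n=f_n'/(f_n\psi_n)$ is real and entire with only real zeros. The lemma on the logarithmic derivative, and \eqref{eq:bounds} applied to $-1/\psi_n$, give $m(r,\phi_n)=O(\log r)$. So $\phi_n$ is a polynomial.

Normalize by $|\psi_n(i)|=1$. Along a subsequence $\psi_n$ tends to a Pick function $\psi$ without zeros in $\C_+$, and $\phi_n\to f'/(f\psi)$ there. Thus $\phi_n(i)$ and $l_n=\phi_n'(i)/\phi_n(i)$ are bounded. The zeros $t_k$ of $\phi_n$ satisfy $\sum_k|i-t_k|^{-2}=-\Im l_n$. From $|1+w|\leq\exp(\Re w+|w|^2/2)$ we get
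$$
|\phi_n(i+z)|\leq|\phi_n(i)|\exp\left(|l_n|(|z|+|z|^2/2)\right).
$$
So $\phi_n$ converges in $\C$ to some $\phi\in LP$, and (b) holds.

The remaining assertions follow from the properties of $f_c$ and Proposition \ref{prop:order}.\hfill$\Box$

\medskip
Condition (b) is easily checked for functions of the kind considered in \cite{p}.
\begin{cor}\label{cor:genus}
Let $f$ be a real entire function of genus at most $n$, whose zeros $-\lambda_k$ form a non-empty subset of $(-\infty,0]$. If $f'$ has $n$ distinct positive zeros $x_1,\dots,x_n$, then $f$ satisfies the conditions of Theorem \ref{thm:comb}.
\end{cor}
{\it Proof.} Form the divided difference of $f'/f$ at $x_1,\dots,x_n,z$. It annihilates the polynomial terms of the partial fraction expansion, and leaves
$$
\frac{f'(z)}{f(z)}=(-1)^n\prod_{i=1}^n(z-x_i)\sum_k\frac{1}{(z+\lambda_k)\prod_i(x_i+\lambda_k)}.
$$
The sum is the negative of a Pick function.\hfill$\Box$

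\begin{rem}
With $n=2$ the corollary covers the genus 2 functions for which \cite{p} obtains a Pick inverse on a half line. Hence their inverses on all intervals of increase are Pick functions. It also applies to $G_n^{(-1)^n}$, where $G_1=\Gamma$, $G_2=G,\dots$ are the multiple gamma functions of Vign\'eras \cite{vi}. Indeed, $G_n(z+1)=G_{n-1}(z)G_n(z)$ and $G_n(1)=1$ give $G_n(1)=\dots=G_n(n+1)$, and Rolle's theorem supplies the points $x_i$.
\end{rem}

\section{Limits of rational functions}
\begin{thm}\label{thm:rational}
Let $f$ be a non-constant meromorphic function in a real domain $U$. Then $f$ is a locally uniform limit in $U$ of functions in $\cR$ if and only if $f$ extends to a function in $\cP(D)$ for some real domain $D\supseteq U$.
\end{thm}

The difficulty is that $D$ may have any shape. The following proposition forces a prescribed shape on a polygon by surrounding it with logarithmic ends.

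\begin{prop}\label{prop:shape}
Let $R\in\cR$, let $J\neq\R$ be an open interval, and put $\Omega=\C_+\cup J\cup\C_-$. Let $\iota:\Omega\to\C$ be real and univalent, with $\iota(\C_+)\subseteq\C_+$. Then there are $f_n\in\cP(\C)$ and real univalent maps $\iota_n:\Omega\to\C$ such that
$$
f_n\circ\iota_n=R,\qquad\iota_n(J)=\R,\qquad\iota_n\to\iota\ \text{ locally uniformly.}
$$
The surface $(\C_+,f_n)$ arises from the polygon $(\C_+,R)$, embedded by $\iota_n$, by attaching logarithmic ends along finitely many arcs which subdivide $\Rh\setminus J$.
\end{prop}
{\it Proof.} Let $\tau:\D\to\Omega$ be a real conformal map with $\tau'(0)>0$. It is rational of degree two, with critical points $\pm1$, and $S=R\circ\tau$ is real on $\partial\D$. Fix $r<1$ and put $h(z)=\iota(\tau(rz))$. We attach ends to the disc $\D$ with projection $S$, in such a way that the resulting surfaces are planes and the inclusions $\kappa_n:\D\to\C$ tend to $h$. Then we take $\iota_n=\kappa_n\circ\tau^{-1}$, let $r\to1$, and pass to a diagonal sequence.

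\emph{The surfaces.} The boundary of $h(\D)$ is analytic, so the real exterior conformal map with positive derivative at $\infty$ continues across $\partial\D$. Extend it to a smooth quasiconformal map $\Psi$ of $\C$ which commutes with conjugation, maps $\D$ onto $h(\D)$, and is conformal in $|z|>r_0$ for some $r_0<1$. Put $T=h^{-1}\circ\Psi$ and $q=S\circ T$. The function $q$ is meromorphic near $\partial\D$ and real on $\partial\D$. It has finitely many critical points on $\partial\D$, among them $\pm1$.

For large even $n$ choose increasing angles $\theta_j$, with $\theta_{-j}=-\theta_j$ and $\theta_{j+n}=\theta_j+2\pi$. We require that the points $e^{i\theta_j}$ include these critical points, and that $n(\theta_{j+1}-\theta_j)\to2\pi$ uniformly in $j$. Let $X_n$ be the disc $\D$ with projection $S$ and with a logarithmic end attached along each arc $\{T(e^{i\theta})\mid\theta_j<\theta<\theta_{j+1}\}$. This surface is symmetric, with axis $(-1,1)$.

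\emph{A model.} Let $Z_n$ be $\D$ with the identity as projection, and with logarithmic ends attached along the $n$ arcs between the $n$-th roots of unity. By (B) we may identify $Z_n$ with $\C$, so that the inclusion $e_n:\D\to\C$ satisfies $e_n(0)=0$, $e_n'(0)=1$. Rotation by $2\pi/n$ is an automorphism of $Z_n$, and it must be the same rotation of $\C$. Hence $e_n(z)=z+O(z^{n+1})$, and by compactness of the normalized univalent functions $e_n$ tends to the identity. Moreover, each end meets the disc $|z|<\rho$ in a set of area at most $\pi\rho^2/n$.

\emph{Comparison.} Let $h_n$ be piecewise linear with $h_n(2\pi j/n)=\theta_j$, and put $H_n(\rho e^{i\theta})=\rho e^{ih_n(\theta)}$. Then $H_n$ and its derivative tend uniformly to those of the identity on $\D$. Define $\Phi_n:Z_n\to X_n$ as $T\circ H_n$ on the disc. On the boundary line of the $j$-th end this induces an increasing map $b_j:\R\to\R$ between the coordinates $\zeta$. On that end we put
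$$
\Phi_n(\zeta)=b_j(\Re\zeta)+i\Im\zeta.
$$

To estimate $b_j'$, parametrize the $j$-th arc linearly in the angle by $s\in(0,1)$. Let $v(s)$ be the value of $q$ at angle $\theta_j+s(\theta_{j+1}-\theta_j)$; near a pole of $q$ use $1/q$ instead. In $Z_n$ we have $|d\zeta/ds|=(1+o(1))/(s(1-s))$. In $X_n$ we have, up to sign and a constant, $\zeta=\log\frac{v(s)-v(0)}{v(1)-v(s)}$. Therefore
$$
b_j'=(1+o(1))\left((1-s)P_1+sP_2\right),\quad
P_1=\frac{sv'(s)}{v(s)-v(0)},\quad P_2=\frac{(1-s)v'(s)}{v(1)-v(s)}.
$$
Fix $\eta>0$. On the arcs at distance at least $\eta$ from the critical points, $P_1$ and $P_2$ tend to $1$ uniformly, and so does $b_j'$. Near a critical point of multiplicity $m$, after reversing $s$ if necessary, $v'(s)$ is proportional within fixed factors to $(s+s_0)^m$ for some $s_0\geq0$. For this power, $1\leq P_1\leq m+1$ and $0\leq P_2\leq1$, and $P_2\geq2^{-m}$ when $s\geq1/2$. So $b_j'$ lies between positive constants independent of $j$ and $n$.

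Thus the maps $\Phi_n$ are uniformly quasiconformal, and $X_n$ is parabolic. Identify $X_n$ with $\C$ so that $\Phi_n$, now a map of $\C$, agrees with $\Psi$ at $0$ and $1$. Since $\Phi_n$ takes axis to axis, the symmetry of $X_n$ becomes complex conjugation. The projection $f_n$ then lies in $\cP(\C)$, and $\kappa_n((-1,1))=\R$.

\emph{The limit.} On $e_n(\D)$ the Beltrami coefficient $\mu_n$ of $\Phi_n$ is that of $\Psi\circ H_n\circ e_n^{-1}$. It differs from the coefficient $\mu$ of $\Psi$ by $o(1)$, uniformly, because $\mu$ is continuous and supported in $|z|\leq r_0$. On the ends, $\mu=0$ for large $n$, and $\mu_n=o(1)$ except on $O(\eta n)$ of them. These meet $|z|<\rho$ in a set of area $O(\eta\rho^2)$. As $\eta$ is arbitrary, $\mu_n\to\mu$ locally in measure. By (C), $\Phi_n\to\Psi$, and hence
$$
\kappa_n=\Phi_n\circ e_n\circ H_n^{-1}\circ T^{-1}\to\Psi\circ T^{-1}=h.
$$
This completes the proof.\hfill$\Box$

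\medskip
{\it Proof of Theorem \ref{thm:rational}.} Let $f\in\cP(D)$, and let $D'$ be a real domain with compact closure in $D$. Choose a finite subtree of sheets containing all those which meet a small neighbourhood of $\overline{D'}$. These sheets and the chords between them form a polygon. (The image of a chord has distinct end points, since otherwise the chord and its two sheets would form a copy of $\C$ inside $\C_+$.) Map the polygon conformally onto $\C_+$ by $\chi$, in such a way that $D'\cap\R$ corresponds to a bounded interval $J$. Then $f=R\circ\chi$ with $R\in\cR$. By reflection $\iota=\chi^{-1}$ is univalent in $\Omega=\C_+\cup J\cup\C_-$, and $\iota(\Omega)\supseteq D'$.

If $D=\C$ we argue as in \cite{e2}. Let $D'$ run through large discs and normalize $\chi$ at $0$ by a real affine map. By (A) the functions $R$ tend to $f$. So every function in $\cP(\C)$ is a limit of functions in $\cR$. For general $D$, Proposition \ref{prop:shape} gives $f_n\in\cP(\C)$ with
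$$
f_n=R\circ\iota_n^{-1}\to R\circ\iota^{-1}=f
$$
locally uniformly in $D'$. A diagonal argument gives the required approximation in $D$.

Conversely, let $R_n\in\cR$ tend to $f$ in $U$. Consider the open set of points of $\C_+$ near which $R_n$ converges uniformly, and let $D_+$ be its component containing $U_+$. The limit extends $f$, and it is locally univalent in $D_+$ by Hurwitz's theorem.

We claim that $D_+$ is simply connected. The Schwarzian derivatives $S_n$ of $R_n$ are holomorphic in $\C_+$. They converge uniformly on any Jordan curve in $D_+$, and hence inside it. Now $R_n$ is a quotient of two solutions of $w''+\frac12S_nw=0$, with Wronskian $1$ and with convergent initial data at a point of $D_+$ inside the curve. So $R_n$ converges inside the curve, which proves the claim. The union $D$ of $D_+$, its mirror image and $U\cap\R$ is therefore a real domain, and $f$ is real and meromorphic in $D$.

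Let $z_0\in D_+$ and $f(z_0)\in\C_\pm$. The critical values of $R_n$ lie in $\Rh$, so for large $n$ its local inverse at $z_0$ extends to a univalent map $g_n:\C_\pm\to\C_+$. By Vitali's theorem $g_n$ tends to a univalent continuation $g$ of the local inverse of $f$. Then $R_n=g_n^{-1}\to g^{-1}$ locally uniformly in $g(\C_\pm)$. This domain thus lies in $D_+$, and it is the component of $f^{-1}(\C_\pm)$ containing $z_0$. Hence $f\in\cP(D)$.\hfill$\Box$

\begin{cor}\label{cor:loewner}
Let $f$ be real analytic with $f'>0$ on an open interval $I$. Then $f^{-1}$ extends to a univalent Pick function if and only if $f$ is the locally uniform limit, in some complex neighbourhood of $I$, of real rational functions with only real critical points. If $f$ is meromorphic in $\C$, the word ``univalent'' may be omitted.
\end{cor}
{\it Proof.} A univalent Pick extension $g$ is, after reflection, univalent in $\Omega=\C_+\cup f(I)\cup\C_-$. So $g^{-1}$ is an extension of $f$ in $\cP(g(\Omega))$, and the theorem applies. Conversely, the neighbourhood contains a real domain $U\supset I$. The inverse of $f$ on the sheet along $I$ is then the required extension. For $f$ meromorphic in $\C$, univalence follows from $f(g(w))=w$.\hfill$\Box$

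\section{A surface of hyperbolic type}
By MacLane's theorem \cite[Theorem 5.1]{e1}, a real holomorphic function in $\D$ with only real critical points has a finite asymptotic value. The corresponding statement for meromorphic functions is false.

\begin{thm}\label{thm:hyp}
There is a real meromorphic function in $\D$ which has only real critical points and has no asymptotic value, finite or infinite.
\end{thm}

Write $\omega(o,\beta,Y)$ for the harmonic measure at $o$ of a boundary arc $\beta$ of $Y$.
\begin{lemma}\label{lemma:transfer}
Let $Y$ be a polygon and $o\in Y$. Let $\alpha$ and $\beta$ be disjoint open boundary arcs with exactly one common end point. By attaching finite rows of half planes along subarcs of $\alpha$, one can obtain a polygon $Y'$ with $\omega(o,\beta,Y')>\omega(o,\alpha,Y)$.
\end{lemma}
{\it Proof.} By symmetry we may assume that $Y=(\C_+,R)$, $\alpha=(-\infty,0)$ and $\beta=(0,1)$. Apply Proposition \ref{prop:shape} with $J=(0,\infty)$ and $\iota(z)=z$. Since $\iota_n(J)=\R$, we have $\iota_n(\beta)=(-\infty,\iota_n(1))$. Thus
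$$
\omega(\iota_n(o),\iota_n(\beta),\C_+)\to\omega(o,(-\infty,1),\C_+)>\omega(o,\alpha,Y).
$$
Fix a large $n$, and keep only the first $m$ half planes of each end. These polygons exhaust $\C_+$ as $m\to\infty$, and their harmonic measures of $\iota_n(\beta)$ increase to that of $\C_+$.\hfill$\Box$

\medskip
{\it Proof of Theorem \ref{thm:hyp}.} We construct polygons $Y_1\subset Y_2\subset\cdots$, a point $o\in Y_1$, and open arcs $\beta_k\subset\partial Y_k$ with $\omega(o,\beta_k,Y_k)>1/2$. Each $\beta_k$ borders a single half plane, has distinct end points, and has one end point over $(-1)^k$. For $Y_1$ we take a half plane.

Given $Y_k$, split $\beta_k$ at a point $P_k$ into arcs $\alpha_k$ and $\lambda_k$, where $\lambda_k$ is adjacent to the end point over $(-1)^k$. Take $\lambda_k$ so short that its projection is within $1/2$ of $(-1)^k$ and that $\omega(o,\alpha_k,Y_k)>1/2$. Attach a half plane along $\lambda_k$; this does not decrease the harmonic measure of $\alpha_k$. Let $\beta_{k+1}$ be the arc of the new free boundary from $P_k$ to the point over $(-1)^{k+1}$. Lemma \ref{lemma:transfer}, applied to $\alpha_k$ and $\beta_{k+1}$, gives $Y_{k+1}$.

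For $l\geq k+2$ the closure of $\beta_l$ does not meet $\overline{Y_k}$. So every point has a neighbourhood which is changed only finitely often. Hence $Y=\bigcup Y_k$ is a simply connected surface with a border. The border is the union of the increasing arcs $\partial Y_k\setminus\beta_k$, and is homeomorphic to $\R$. The double $X$ of $Y$ is open and simply connected, and all critical points of its projection $f$ lie on the axis.

Suppose $X$ were parabolic. We could then identify $Y$ with $\C_+$ and the border with $\R$. By reflection, a subsequence of $\omega(\cdot,\beta_k,Y_k)$ would tend to a bounded harmonic function which vanishes on $\R$ and is at least $1/2$ at $o$. This is impossible, so we may take $X=\D$ with axis $(-1,1)$.

The closure of $\lambda_k$ and its mirror image form a Jordan curve in $\D$ surrounding $Y_k$. These curves leave every compact set, and a path tending to $\partial\D$ crosses all but finitely many of them. On the $k$-th curve $|f-(-1)^k|\leq1/2$. So $f$ has no limit along any such path.\hfill$\Box$

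\end{document}
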